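\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Prob}{\mathsf P}
\newcommand{\Ex}{\mathsf E}
\newcommand{\match}{\mathsf M}
\newcommand{\clH}{\mathcal H}
\newcommand{\clK}{\mathcal K}
\newcommand{\rej}{\zeta}

\begin{document}
\title{Matching Multiple Sequences to Training Sequences with Rejection Probability Optimal up to a Constant Factor}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Two databases hold i.i.d.\ sequences of length $n$ from unknown sources on an alphabet of size $m$. Exactly $K$ sources appear in both, and their sequences are to be matched. A test may reject, but its error probability must be at most $e^{-n\lambda}$ for all sources. The generalized likelihood ratio test is known to be optimal for this problem in the exponent and to second order. We construct a test that meets the error constraint at every $n$ and whose rejection probability is optimal up to a constant factor for almost all sources. This holds whenever the rejection exponent is positive and smaller than $\lambda$, and for every positive rejection exponent when all sequences have a match. For classification with rejection, the new test is within a constant factor even of tests designed with knowledge of the sources. We show that the generalized likelihood ratio test, with its best threshold, rejects more often by an explicit power of $n$. We also determine the third-order term of the best error probability at a fixed rejection probability.
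\end{abstract}

\section{Introduction}

In statistical classification one has training sequences from $M$ unknown sources and must say which source emitted a further sequence. Sequence matching was introduced by Unnikrishnan \cite{unn} as a model of de-anonymization. It replaces the further sequence by a second database of $N$ sequences, of which $K$ have a partner in the first. The sources may be arbitrarily close to each other, so a small error probability can be guaranteed for all of them only if the test may reject, that is, decline to answer. The question is how rarely it needs to do so.

Gutman \cite{gut} answered this at the level of exponents for $N=K=1$, and Unnikrishnan \cite{unn} did so for all $M,N,K$. The test of \cite{unn} is a generalized likelihood ratio test (GLRT). It outputs the lightest matching in a weighted bipartite graph unless the second lightest falls below a threshold. Zhou, Tan and Motani \cite{ztm} obtained second-order asymptotics for classification. Zhou, Wang, Wang, Bai and Hero \cite{zwwbh} computed the rejection exponent for matching and proved that the GLRT is second-order optimal. They left a refinement of the large deviations result for future work. Later papers treat sequential tests \cite{seq} and low-complexity tests \cite{low}. For the related two-sample problem, see \cite{hrk,ram}.

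These results do not resolve factors polynomial in $n$. In this paper we determine those factors, and find that the GLRT does not attain them. The best factor depends on the two sources that are easiest to confuse. Suppose that exactly one of them appears in both databases. Then one of its two sequences plays no part in the confusion, and can be used to predict the direction in which the confusion will occur. In this case ignorance of the sources costs only a constant. In the other cases it costs a power of $n$ which does not grow with $M$, $N$ or $K$, and which we show to be unavoidable.

Several ideas come from earlier work. Exact asymptotics for two known distributions are due to Strassen \cite{str} and to Csisz\'ar and Longo \cite{cl}. Likelihood ratio tests of composite hypotheses are studied beyond the exponent in \cite{kal,hm}. The closest precedent for our cost-free case is the work of Boroumand and Guill\'en i F\`abregas \cite{bg}. They use a training sequence for the alternative to recover the Neyman--Pearson prefactor when the null distribution is known. Here no distribution is known. Estimating the alternative from held-out data is also the basis of \cite{wrb}. Our test is built from weighted versions of the exact test of Freeman and Halton \cite{fh}, whose unweighted form is shown in \cite{ram} to retain the optimal two-sample exponents. Our converse for almost all sources follows the pattern of Rissanen's bound \cite{ris}. A similar logarithmic price arises in universal compression \cite{ks}.

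Section~\ref{sec:prob} sets up the problem. Section~\ref{sec:ld} contains the test, the main theorem and the comparison with the GLRT. Section~\ref{sec:sd} treats a fixed rejection probability, and Section~\ref{sec:conc} discusses implementation and open cases. Proofs are in the appendix.

\medskip\noindent\textit{Notation:}
The alphabet has $m\ge2$ letters, and $d=m-1$. Logarithms are natural, $D(\cdot\|\cdot)$ is relative entropy, $H$ is entropy, and $\|\cdot\|$ is the maximum norm. The type of a sequence $v$ is $\Gamma_v$. We write $\Ex[f;A]$ for $\Ex[f\mathbf 1_A]$. The letters $c,C$ denote positive constants that may change from line to line. They may depend on all fixed parameters, including the sources, but not on $n$ or on a competing test. The same applies to the meaning of ``large $n$''.

\section{Problem Statement}\label{sec:prob}

We observe independent sequences $x_1,\dots,x_M$ and $y_1,\dots,y_N$ of length $n$, with types $\Gamma=(\Gamma_v)$. For a tuple of distributions $\theta=(\theta_v)$, let $\Prob_\theta$ be the law under which each sequence $v$ is i.i.d.\ $\theta_v$. An \emph{edge} joins some $x_i$ to some $y_j$. Fix $K\ge1$ and let $\match_1,\dots,\match_J$ be the matchings with $K$ edges. We assume $J\ge2$. Hypothesis $\clH_k$ is the set $\Theta_k$ of tuples that agree at the two ends of every edge of $\match_k$.

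A test $\Omega$, possibly randomized, outputs a hypothesis or rejects. It has \emph{level} $\alpha$ if, for every $k$ and every $\theta\in\Theta_k$, it outputs a hypothesis other than $\clH_k$ with probability at most $\alpha$. In \cite{unn} this is required only when the sources are distinct. The two requirements are equivalent by continuity. We write $\rej(\Omega|\theta)$ for the rejection probability.

For distributions $U,V$ with average $R=(U+V)/2$, put
\[
w(U,V)=D(U\|R)+D(V\|R)=\min_{Q}\{D(U\|Q)+D(V\|Q)\}.
\]
This function is continuous and convex. At points of full support its gradient is $(\log\frac UR,\log\frac VR)$. For a set $F$ of disjoint edges let $W_F(\theta)=\sum_{\{v,v'\}\in F}w(\theta_v,\theta_{v'})$, and abbreviate $W_k=W_{\match_k}$. The GLRT $\Psi_\tau$ rejects if two hypotheses have $W_k(\Gamma)<\tau$. Otherwise it outputs the hypothesis of least weight.

The main theorem of \cite[Sec.~IV]{unn} takes $\tau=\lambda-(M+N)m\log(n+1)/n$. It states that $\Psi_\tau$ has error exponent at least $\lambda$, and that its rejection region lies inside that of every deterministic type-based test of level $e^{-n\lambda}$. The error bound proved there for $\Psi_\tau$ itself is $e^{-n\lambda}(n+1)^{(M+N+2K)m}$. We shall compare tests at exactly the same level.

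Let $\clH_\ell$ be the true hypothesis. Let $\Theta_\ell^\circ$ be the set of $P\in\Theta_\ell$ whose $M+N-K$ sources are distinct and have full support. Write $P_a$ for the law of source $a$. A source is \emph{shared} if it emits a sequence in each database. By a \emph{pair} we mean two sources $a,b$ in one of the following positions. Its \emph{kind} is the number of shared sources in it.
\begin{itemize}
\item \emph{Kind 2.} Both are shared. Let $F_{ab}$ consist of the two edges that join a sequence of $a$ to a sequence of $b$.
\item \emph{Kind 1.} Only $a$ is shared. Let $F_{ab}$ consist of the one edge that joins a sequence of $a$ to the sequence of $b$. The other sequence of $a$ is called the \emph{witness}.
\item \emph{Kind 0.} Neither is shared, and their sequences lie in different databases. Let $F_{ab}$ consist of the edge that joins them.
\end{itemize}
Call $k$ a \emph{neighbor through $(a,b)$} if $\match_k\setminus\match_\ell=F_{ab}$. There is one such $k$ for kinds 1 and 2, and there are $K$ for kind 0. Put $\nu_{ab}=|F_{ab}|$ and
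\[
\kappa_{ab}=\begin{cases}0&\text{for kind 1},\\ (m-2)/2&\text{for kinds 0 and 2},\end{cases}
\qquad
\lambda_c(P)=\min_{(a,b)}\nu_{ab}\,w(P_a,P_b).
\]
Let $\Theta_\ell(\lambda)=\{P\in\Theta_\ell^\circ:\lambda<\lambda_c(P)\}$. For $t\ge0$ define
\begin{equation}\label{eq:psi}
\psi_{ab}(t)=\min\{D(U\|P_a)+D(V\|P_b): w(U,V)\le t\}.
\end{equation}
This function is finite and convex, and vanishes exactly when $t\ge w(P_a,P_b)$. It is therefore strictly decreasing wherever it is positive.

\begin{lemma}\label{lem:kkt}
If $0<t<w(P_a,P_b)$, the minimizer $(U,V)$ in \eqref{eq:psi} is unique, has full support, and satisfies $w(U,V)=t$. With $R=(U+V)/2$, there is a unique $\rho>0$ such that
\begin{equation}\label{eq:kkt}
P_a\propto U\,(U/R)^\rho,\qquad P_b\propto V\,(V/R)^\rho .
\end{equation}
For fixed $t$, the triple $(U,V,\rho)$ is continuous in $(P_a,P_b)$.
\end{lemma}

For $\lambda>0$ and $P\in\Theta_\ell(\lambda)$, let $U_{ab},V_{ab},\rho_{ab}$ be these quantities at $t=\lambda/\nu_{ab}$. Set
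\begin{equation}\label{eq:r}
E_{ab}=\nu_{ab}\psi_{ab}(\lambda/\nu_{ab}),\qquad
r_{ab}(n)=n^{\kappa_{ab}\rho_{ab}-(1+\rho_{ab})/2}\,e^{-nE_{ab}},
\end{equation}
and let $E^*=\min_{(a,b)}E_{ab}>0$. The next lemma shows that only neighbors matter.

\begin{lemma}\label{lem:nb}
Let $P\in\Theta_\ell(\lambda)$ and $I_k(\lambda)=\min\{\sum_vD(\theta_v\|P_v):W_k(\theta)\le\lambda\}$. If $k$ is a neighbor through $(a,b)$, then $I_k(\lambda)=E_{ab}$. For every $k\ne\ell$ that is not a neighbor, $I_k(\lambda)>E^*$ and $W_k(P)>\lambda_c(P)$.
\end{lemma}

A pair is \emph{regular} if it is of kind 0 or 2, or if it is of kind 1 and $w(P_a,U_{ab})<\lambda$. Since $w(P_a,U_{ab})\le D(U_{ab}\|P_a)\le E_{ab}$, every pair with $E_{ab}<\lambda$ is regular. Thus the pairs attaining $E^*$ are regular whenever $E^*<\lambda$, that is, whenever rejections are exponentially more frequent than the permitted errors. If $M=N=K$, all pairs are of kind 2 and hence regular.

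Our results are as follows.
\begin{itemize}
\item A test with rejection probability $O(\max r_{ab}(n))$, and matching lower bounds (Theorem~\ref{thm:main}).
\item A polynomial separation between this test and the GLRT (Theorem~\ref{thm:glrt}).
\item The third-order term at a fixed rejection probability (Theorem~\ref{thm:third}).
\end{itemize}

\section{Optimal Matching at an Exponentially Small Level}\label{sec:ld}

Fix a level $\alpha\in(0,1)$ and write $\alpha=e^{-n\lambda}$. We attach several $p$-values to each hypothesis. The first is
\[
p_k^{0}=(n+1)^{2Km}e^{-nW_k(\Gamma)}.
\]
Under $\Theta_k$, each value of the $2K$ types covered by $\match_k$ has probability at most $e^{-nW_k}$ \cite[Ch.~11]{ct}. Hence $p_k^0\le t$ has probability at most $t$.

The others are conditional. For an edge $e=\{v,v'\}$ let $R_e=(\Gamma_v+\Gamma_{v'})/2$. If $\theta_v=\theta_{v'}$, then given $R_e$ the type of either end has the hypergeometric law
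\[
h_e(u)=\binom{2n}{n}^{-1}\prod_z\binom{2nR_e(z)}{nu(z)}.
\]
Take a set $F$ of one or two disjoint edges, and mark one end of each. Let $u=(u_e)_{e\in F}$ be the types of the marked ends, and let $h(u)=\prod_{e\in F}h_e(u_e)$. Take a weight function $\pi(u)\in(0,1]$, which may also depend on $(R_e)_{e\in F}$ and on the sequences not covered by $F$. Define
\begin{equation}\label{eq:p}
p=\sum_{u'}h(u')\,\mathbf 1\Big\{\frac{h(u')}{\pi(u')}\le\frac{h(u)}{\pi(u)}\Big\}.
\end{equation}
If $F\subset\match_k$, then under $\Theta_k$ this is the conditional distribution function of $h/\pi$ evaluated at its observed value. So again $p\le t$ has probability at most $t$.

One of our weights predicts where a confusion will occur. It is based on the following lemma.

\begin{lemma}\label{lem:pivot}
Let $Q\ne R$ have full support, and let $U_s\propto Q^sR^{1-s}$. There is at most one $s>0$ such that $2R-U_s$ has positive entries and $w(U_s,2R-U_s)=\lambda$. The triples $(R,Q,\lambda)$ for which such an $s$ exists form an open set, on which $\widehat U(R,Q,\lambda):=U_s$ is smooth.
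\end{lemma}

For all other triples put $\widehat U=R$. With $q=4m$, we use three families of weights.
\begin{itemize}
\item For $F=\{e\}$ with its $x$-end marked, $\pi_0=1$.
\item For $F=\{e\}$ with either end marked, and any sequence $g\notin e$,
\[
\pi_1=\big(1+\sqrt n\,\|u_e-\widehat U(R_e,\Gamma_g,\lambda)\|\big)^{-q}.
\]
\item For $F=\{e,e'\}$ with the $x$-end of $e$ and the $y$-end of $e'$ marked,
\[
\pi_2=\big(1+\sqrt n\,\|(u_e-R_e)-(u_{e'}-R_{e'})\|\big)^{-q}.
\]
\end{itemize}
To $\clH_k$ we attach $p_k^0$ and all of these $p$-values with $F\subset\match_k$. Their number is $1+K^2+2K(M+N-2)$, which is less than $G:=3K(M+N)$.

\medskip\noindent\textbf{The test $\Lambda$.}
Say that $\clH_k$ \emph{survives} if all its $p$-values exceed $\alpha/G$. If two or more hypotheses survive, reject. If exactly one survives, output it. If none survives, output a hypothesis of least weight.

\begin{theorem}\label{thm:main}
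The test $\Lambda$ has level $\alpha$ for every $n$. Fix $\lambda>0$ and let $\alpha=e^{-n\lambda}$. Then the following hold for large $n$.
\begin{enumerate}
\item[(a)] For every $P\in\Theta_\ell(\lambda)$,
\[
\rej(\Lambda|P)\le C\max_{(a,b)}r_{ab}(n).
\]
\item[(b)] For every $P\in\Theta_\ell(\lambda)$, every regular pair, and every test $\Omega$ of level $\alpha$,
\[
\rej(\Omega|P)\ge c\,n^{-(1+\rho_{ab})/2}e^{-nE_{ab}}.
\]
The right side equals $c\,r_{ab}(n)$ if the pair is of kind 1 or if $m=2$.
\item[(c)] Let $\clK\subset\Theta_\ell(\lambda)$ be compact, let $\varepsilon>0$, and fix a pair of kind 0 or 2. There is $c=c(\clK,\varepsilon)>0$ such that every test $\Omega$ of level $\alpha$ satisfies
\[
\rej(\Omega|P)\ge c\,r_{ab}(n)
\]
for all $P\in\clK$ outside a set of Lebesgue measure at most $\varepsilon$.
\item[(d)] For every $P\in\Theta_\ell(\lambda)$ there is a test $\Lambda_P$ of level $\alpha$, depending on $P$, with
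\[
\rej(\Lambda_P|P)\le C\max_{(a,b)}n^{-(1+\rho_{ab})/2}e^{-nE_{ab}}.
\]
\end{enumerate}
\end{theorem}

Parts (b) and (d) give the exact order of the optimum over tests tailored to $P$, which is the limit studied in \cite{zwwbh}, whenever the pairs attaining $E^*$ are regular. Parts (a) and (c) show that a single test for all sources pays the extra factor $n^{\kappa_{ab}\rho_{ab}}$. By (d), the exceptional set in (c) cannot be removed in general.

\begin{corollary}\label{cor}
Let $\Omega_n$ be any tests of level $e^{-n\lambda}$. Consider those $P\in\Theta_\ell(\lambda)$ for which the pairs attaining $E^*$ are regular. For almost every such $P$, the ratio $\rej(\Omega_n|P)/\rej(\Lambda|P)$ does not tend to zero. If $N=K=1$ or $m=2$, then for every such $P$ the ratio is bounded away from zero for large $n$.
\end{corollary}

The test also keeps the guarantee of \cite{unn}, with no assumption on the sources. A surviving hypothesis has
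\begin{equation}\label{eq:crude}
nW_k(\Gamma)<\log(1/\alpha)+2Km\log(n+1)+\log G.
\end{equation}
By the theorem quoted in Section~\ref{sec:prob}, the rejection region of $\Lambda$ therefore lies inside that of every deterministic type-based test of level $\alpha G^{-1}(n+1)^{-(M+N+2K)m}$.

\subsection{Comparison with the generalized likelihood ratio test}

No choice of threshold repairs the GLRT.

\begin{theorem}\label{thm:glrt}
Let $P\in\Theta_\ell(\lambda)$. Suppose that $E^*$ is attained by a single pair $(a,b)$, and that this pair is regular. If $\Psi_{\tau_n}$ has level $e^{-n\lambda}$, then for large $n$
\[
\rej(\Psi_{\tau_n}|P)\ge c\,n^{\rho_{ab}\left(\frac{Kd-1}{2}-\kappa_{ab}\right)}\,r_{ab}(n)
\ge c'\,n^{\rho_{ab}\left(\frac{Kd-1}{2}-\kappa_{ab}\right)}\,\rej(\Lambda|P).
\]
\end{theorem}

For classification, where $N=K=1$, the GLRT loses the factor $n^{\rho_{ab}(m-2)/2}$. This is unbounded as soon as there are three letters. For $M=N=K$ it loses the factor $n^{\rho_{ab}(K-1)(m-1)/2}$. The reason is that its threshold must allow for fluctuations on all $K$ edges, although the likeliest confusion involves at most two.

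\section{Optimal Matching at a Fixed Rejection Probability}\label{sec:sd}

We now fix the rejection probability and ask for the smallest level. Let $P\in\Theta_\ell^\circ$, and suppose that a single pair $(a,b)$ attains $\lambda_c=\lambda_c(P)$. With $R=(P_a+P_b)/2$ and $\Phi$ the standard normal distribution function, put
\begin{align*}
\sigma^2&=\nu_{ab}\Big(\operatorname{Var}_{P_a}\log\frac{P_a}{R}+\operatorname{Var}_{P_b}\log\frac{P_b}{R}\Big)>0,\\
T_n&=n\lambda_c+\sigma\sqrt n\,\Phi^{-1}(\varepsilon)+\tfrac12\log n .
\end{align*}

\begin{theorem}\label{thm:third}
For each $\varepsilon\in(0,1)$ there is $C$ such that the following hold for large $n$.
\begin{enumerate}
\item[(a)] Every test of level $\alpha$ with $\rej(\Omega|P)\le\varepsilon$ satisfies $\log(1/\alpha)\le T_n+C$.
\item[(b)] The test $\Lambda$ with $\log(1/\alpha)=T_n-\kappa_{ab}\log n-C$ satisfies $\rej(\Lambda|P)\le\varepsilon$.
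\item[(c)] Some test of level $\alpha$ depending on $P$, with $\log(1/\alpha)=T_n-C$, has rejection probability at most $\varepsilon$ at $P$.
\end{enumerate}
\end{theorem}

The optimal value of $\log(1/\alpha)$ is thus $T_n+O(1)$. For equal lengths and a unique closest pair, this sharpens the second-order expansions of \cite{ztm,zwwbh}. In classification all pairs are of kind 1, so $\Lambda$ itself attains $T_n+O(1)$.

\section{Practical Aspects, Extensions and Conclusions}\label{sec:conc}

We have found the exact order of the smallest rejection probability in sequence matching, and a single test that attains it. Each $p$-value \eqref{eq:p} is a sum of at most $(n+1)^{2d}$ terms. Only hypotheses that satisfy \eqref{eq:crude} need be examined, and these can be listed in order of weight by ranking assignments \cite{mur}. Their number may be large in the worst case. We have not optimized the constants, and we make no claim about small $n$.

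Three questions remain open. First, if a pair attaining $E^*$ is not regular, Theorem~\ref{thm:main}(a) and the comparison following \eqref{eq:crude} still hold, but we have no matching prefactor. Second, for kinds 0 and 2 we prove that the loss $\kappa_{ab}$ is necessary only in the regime of Section~\ref{sec:ld}. Third, we assume equal lengths, as does the theorem of \cite{unn}. For unequal lengths the weight is not symmetric, and the proof of Lemma~\ref{lem:nb} no longer rules out longer cycles.

\appendix

We use two standard estimates. The number of sequences of type $U$ always lies between $(n+1)^{-m}e^{nH(U)}$ and $e^{nH(U)}$ \cite[Ch.~11]{ct}. By Stirling's formula, it is within constant factors of $n^{-d/2}e^{nH(U)}$ when the entries of $U$ are bounded away from zero. Since $h_e$ is a ratio of such numbers, for $|F|=\nu$ we get
\begin{align}
h(u)&\ge(n+1)^{-2\nu m}e^{-nW_F},\label{eq:h1}\\
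c\,n^{-\nu d/2}e^{-nW_F}\le h(u)&\le C\,n^{-\nu d/2}e^{-nW_F}.\label{eq:h2}
\end{align}
Here \eqref{eq:h1} always holds, and \eqref{eq:h2} holds when the types covered by $F$ have entries bounded away from zero.

A \emph{shift} changes a type by moving one count from a letter $z'$ to a letter $z$. A \emph{line} is the set of types obtained from one another by repeating a given shift.

\begin{lemma}\label{lem:p}
Let the types covered by $F$ range over a compact set of full-support tuples on which $W_F>0$. Then for large $n$ the $p$-value \eqref{eq:p} satisfies
\[
p\le C\,n^{\kappa-1/2}\,e^{-nW_F(\Gamma)}/\pi(u).
\]
Here $\kappa=(m-2)/2$ for $\pi_0$ and $\pi_2$. For $\pi_1$ we may take $\kappa=0$. More generally, $\kappa=0$ for every \emph{centered} weight $(1+\sqrt n\|u-\hat u\|)^{-q}$, where $|F|\le2$ and $\hat u$ is a tuple of distributions determined by the conditioning variables.
\end{lemma}

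\begin{proof}
Let $\tau=h(u)/\pi(u)$ and $\mathcal A=\{u':h(u')\le\tau\pi(u')\}$, so that $p=h(\mathcal A)$. We have $(1+2\sqrt n)^{-q}\le\pi\le1$. By \eqref{eq:h1} and \eqref{eq:h2}, the value of $W_F$ at each $u'\in\mathcal A$ is at least $W_F(\Gamma)-O(\log n/n)$, and so is bounded away from zero. Since $w$ is uniformly continuous, there is $\eta>0$ such that each $u'\in\mathcal A$ has an edge $e$ and letters $z,z'$ with
\begin{equation}\label{eq:far}
u'_e(z)-R_e(z)\ge2\eta,\qquad R_e(z')-u'_e(z')\ge2\eta .
\end{equation}
There are boundedly many choices of $(e,z,z')$, so we fix one.

Suppose that \eqref{eq:far} holds with $\eta$ in place of $2\eta$, and let $v'_e=2R_e-u'_e$. The shift from $z'$ to $z$ preserves these inequalities and multiplies $h_e$ by
\[
\frac{nv'_e(z)}{nu'_e(z)+1}\cdot\frac{nu'_e(z')}{nv'_e(z')+1}\le1-2\eta .
\]
On any one line, the points of $\mathcal A$ that satisfy \eqref{eq:far} therefore have total mass at most $1/(2\eta)$ times the mass of the first of them. This is at most $C\tau$ times the maximum of $\pi$ on the line. It remains to sum over lines.

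For $\pi_0$, lines are indexed by the counts of the other $d-1$ letters. Hence $p\le C\tau n^{d-1}$.

For a centered weight, lines are indexed by a vector $j$ of $\nu d-1$ counts that the shift leaves fixed. On line $j$ we have $\pi\le(1+\|j-\hat\jmath\|/\sqrt n)^{-q}$, where $\hat\jmath$ lists the corresponding entries of $n\hat u$. Since $q>2d$, summing gives $p\le C\tau n^{(\nu d-1)/2}$.

For $\pi_2$, let $\Delta=(u'_e-R_e)-(u'_{e'}-R_{e'})$. The points of $\mathcal A$ with $\|\Delta\|>\eta$ have total mass at most $(n+1)^{2d}\tau(\eta\sqrt n)^{-q}\le C\tau$. At the remaining points, both edges satisfy \eqref{eq:far} with $\eta$ in place of $2\eta$. We apply the shift to both edges at once. Then $h$ decays geometrically as before, while $\Delta$ and $\pi_2$ stay fixed. These lines are indexed by $n\Delta$, which ranges over a translate of a $d$-dimensional lattice, and by $d-1$ further counts. The sum of $\pi_2$ over $\Delta$ is $O(n^{d/2})$, so $p\le C\tau n^{3d/2-1}$.

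In each case the claim follows from $\tau\le Cn^{-\nu d/2}e^{-nW_F}/\pi(u)$.
\end{proof}

\begin{lemma}\label{lem:slab}
Let $\theta$ have full support. Put
\[
X=n\sum_v\langle\Gamma_v-\theta_v,f_v\rangle,\qquad Y=\sqrt n\,\|\Gamma-\theta\|,
\]
where the $f_v$ are real functions on the alphabet and at least one is nonconstant. For every $A\ge0$ there are $C,c_1,L>0$ such that for large $n$
\begin{align}
\Ex_\theta\big[(1+Y)^A;\ \gamma\le X\le\gamma+1\big]&\le C/\sqrt n&&\text{for all real }\gamma,\label{eq:up}\\
\Prob_\theta\{\gamma-L\le X\le\gamma,\ Y\le1\}&\ge c_1/\sqrt n&&\text{for }|\gamma|\le n^{1/4}.\label{eq:low}
\end{align}
The constants are uniform over compact sets of such $(\theta,f)$.
\end{lemma}

\begin{proof}
The tuple $\Gamma$ has $d_0=(M+N)d$ free counts. In a small fixed neighborhood of $\theta$, Stirling's formula shows that each value of $\Gamma$ has probability between $c\,n^{-d_0/2}e^{-CY^2}$ and $Cn^{-d_0/2}e^{-cY^2}$. The complement of this neighborhood has exponentially small probability. Choose a shift that changes $X$ by a step between $c$ and $L$. Index its lines by a vector $j$ of $d_0-1$ counts, and let $\bar\jmath$ be the mean of $j$.

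Each line meets $\{\gamma\le X\le\gamma+1\}$ in $O(1)$ points. On line $j$ we have $(1+Y)^Ae^{-cY^2}\le Ce^{-c\|j-\bar\jmath\|^2/(2n)}$. Summing over $j$ gives \eqref{eq:up}.

For a small $\delta>0$, at least $c\,n^{(d_0-1)/2}$ lines have $\|j-\bar\jmath\|\le\delta\sqrt n$. Each contains a point with $Y\le C\delta$, and hence with $|X|\le C\delta\sqrt n$. From there, at most $C\delta\sqrt n+Cn^{1/4}$ steps lead to a point with $\gamma-L\le X\le\gamma$. Each step changes $Y$ by at most $n^{-1/2}$, so this point has $Y\le1$ if $\delta$ is small. Its probability is at least $c\,n^{-d_0/2}$, which gives \eqref{eq:low}.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:kkt}}

The objective is strictly convex and the feasible set is compact and convex, so the minimizer is unique. Mixing both $U$ and $V$ with the uniform distribution does not increase $w$. If some entry were zero, the objective would have derivative $-\infty$ along this mixture. So the minimizer has full support.

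Slater's condition holds at $U=V$, and the unconstrained minimizer $(P_a,P_b)$ is infeasible. Hence the Lagrange multiplier $\rho$ is positive and the constraint is active. Stationarity says that $\log\frac U{P_a}+\rho\log\frac UR$ and $\log\frac V{P_b}+\rho\log\frac VR$ are constant, which is \eqref{eq:kkt}.

The feasible set does not depend on $(P_a,P_b)$, so the unique minimizer is continuous in $(P_a,P_b)$. Since $\log(U/R)$ is nonconstant, \eqref{eq:kkt} determines $\rho$ uniquely and continuously. \qed

\subsection{Proof of Lemma~\ref{lem:nb}}

Let $F=\match_k\setminus\match_\ell$. Each $e\in F$ joins two distinct sources, which form a pair. Write $\psi_e$ for its function \eqref{eq:psi}. This is unambiguous because $w$ is symmetric. The edges common to both matchings have weight zero at no cost, so
\[
I_k(\lambda)=\min\Big\{\sum_{e\in F}\psi_e(t_e):\ t_e\ge0,\ \sum_{e\in F}t_e\le\lambda\Big\}.
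\]
For a neighbor this equals $E_{ab}$, by convexity in the case of kind 2. Now let $k$ be a non-neighbor, and let $(t_e)$ attain the minimum.

Suppose first that some $e\in F$ has an end not covered by $\match_\ell$. Then $e$ belongs to a pair of kind 0 or 1, so $\psi_e(\lambda)\ge E^*$. Since $k$ is not a neighbor, $F$ contains another edge $e'$. If $t_e<\lambda$, then $\psi_e(t_e)>E^*$. If $t_e=\lambda$, then $t_{e'}=0$ and $\psi_{e'}(0)>0$. In both cases $I_k(\lambda)>E^*$. Also, under $P$ the edge $e$ has weight at least $\lambda_c$ and $e'$ has positive weight.

Otherwise $\match_k$ and $\match_\ell$ cover the same sequences. Then $|F|=1$ is impossible and $|F|=2$ would make $k$ a neighbor, so $|F|\ge3$. Every $e\in F$ belongs to a pair of kind 2, so $\psi_e(\lambda/2)\ge E^*/2$. If all $t_e\le\lambda/2$, then $I_k(\lambda)\ge3E^*/2$. If some $t_e>\lambda/2$, then at least two others are below $\lambda/2$, and each contributes more than $E^*/2$. Finally, $W_k(P)\ge3\lambda_c/2$. \qed

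\subsection{Proof of Lemma~\ref{lem:pivot}}

Let $f=\log(Q/R)$, which is nonconstant. Then $U_s/R=e^{sf}/\Ex_Re^{sf}$. The logarithm of the largest entry of $U_s/R$ has derivative $\max f-\Ex_{U_s}f>0$ in $s$. So the $s>0$ for which $2R-U_s$ is positive form an interval. On this interval,
\[
\frac{d}{ds}w(U_s,2R-U_s)=\operatorname{Cov}_{U_s}\Big(f,\ \log\frac{U_s}{2R-U_s}\Big)>0,
\]
because the second variable is a strictly increasing function of the first. This gives uniqueness. The implicit function theorem gives the rest. \qed

\subsection{Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor}}

If the true hypothesis survives, $\Lambda$ either outputs it or rejects. By the union bound, it fails to survive with probability at most $\alpha$. So $\Lambda$ has level $\alpha$.

Fix a pair, drop the subscripts $ab$, and let $R=(U+V)/2$. We modify $P$ in two ways, in each case only on the sequences covered by $F$. In $\theta^*$, those sequences emitted by $a$ get the law $U$ and those emitted by $b$ get the law $V$. In $\theta^0$, all of them get the law $R$. Then $\theta^0\in\Theta_k$ for every neighbor $k$ through the pair.

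Let $X$ and $Y$ be as in Lemma~\ref{lem:slab} for $\theta^*$, with $f_v=\log(\theta^*_v/R)$ on the sequences covered by $F$ and $f_v=0$ on the others. From \eqref{eq:kkt} and $W_F(\theta^*)=\lambda$ we obtain
\begin{equation}\label{eq:lr}
\frac{d\Prob_P}{d\Prob_{\theta^*}}=e^{-nE+\rho X},\qquad
\frac{d\Prob_{\theta^*}}{d\Prob_{\theta^0}}=e^{n\lambda+X}.
\end{equation}
The convex function $W_F$ has gradient $f$ at $\theta^*$, so
\begin{equation}\label{eq:tan}
nW_F(\Gamma)\ge n\lambda+X.
\end{equation}

\emph{Parts (a) and (d).}
A rejection requires some $k\ne\ell$ to survive. Suppose that $k$ is not a neighbor. The function $I_k$ is convex and finite on $[0,\infty)$, hence continuous at $\lambda$. By \eqref{eq:crude} and the method of types, $k$ survives with probability at most $e^{-n(I_k(\lambda)-o(1))}$. This is negligible by Lemma~\ref{lem:nb}.

Now let $k$ be a neighbor through the fixed pair, and let $\eta>0$ be small. By \eqref{eq:crude} and \eqref{eq:tan}, survival implies $X\le C\log n$. By \eqref{eq:lr}, survival together with $\|\Gamma-\theta^*\|>\eta$ has probability at most
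\[
e^{-nE}n^{C}\,\Prob_{\theta^*}\{\|\Gamma-\theta^*\|>\eta\},
\]
which is exponentially smaller than $r(n)$.

On $\|\Gamma-\theta^*\|\le\eta$ we use the $p$-value on $F$ whose weight has the same index as the kind of the pair. For kinds 1 and 2 we mark the sequences of $a$, and for kind 1 we take $g$ to be the witness. We claim that
\begin{equation}\label{eq:pi}
1/\pi(u)\le C(1+Y)^q .
\end{equation}
This is trivial for kind 0. For kind 2, the expression inside the norm in $\pi_2$ is linear in $\Gamma$ and vanishes at $\theta^*$. For kind 1, \eqref{eq:kkt} gives $U\propto P_a^sR^{1-s}$ with $s=1/(1+\rho)$. Hence $\widehat U(R,P_a,\lambda)=U$, and $\widehat U$ is Lipschitz near this point by Lemma~\ref{lem:pivot}. The witness has law $P_a$ under $\theta^*$, so \eqref{eq:pi} follows.

By Lemma~\ref{lem:p}, \eqref{eq:tan} and \eqref{eq:pi}, the inequality $p>\alpha/G$ implies
\begin{equation}\label{eq:surv}
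e^{X-\gamma}\le(1+Y)^q,\qquad\text{where }\gamma=(\kappa-\tfrac12)\log n+C .
\end{equation}
Split this event into the slabs $\gamma+j\le X\le\gamma+j+1$, $j\in\mathbb Z$. On the part in slab $j$ we have $1\le\min\{1,e^{-(\rho+1)j}\}(1+Y)^{q(\rho+1)}$. By \eqref{eq:lr} and \eqref{eq:up}, the probability of \eqref{eq:surv} under $P$ is therefore at most
\[
e^{-nE}\sum_{j\in\mathbb Z}e^{\rho(\gamma+j+1)}\min\{1,e^{-(\rho+1)j}\}\frac{C}{\sqrt n}
\le\frac{Ce^{-nE+\rho\gamma}}{\sqrt n}\le C\,r(n).
\]
This proves (a).

To define $\Lambda_P$, attach one more $p$-value to each neighbor of $\ell$. It uses the set $F$ of that neighbor and the weight centered at the marked coordinates of $\theta^*$. No hypothesis has more than $G$ $p$-values, so the level is still $\alpha$. The new weight satisfies \eqref{eq:pi}, and the same argument with $\kappa=0$ proves (d).

\emph{Part (b).}
Let $\phi_\ell$, $\phi_{\rm rej}$ and $\phi_{\rm err}$ be the probabilities, given the data, that $\Omega$ outputs $\clH_\ell$, rejects, and outputs another hypothesis. For $|\gamma|\le n^{1/4}$ let
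\[
S=\{\gamma-L\le X\le\gamma,\ Y\le1\}.
\]

We first show that $\Ex_{\theta^*}[\phi_{\rm err};S]$ is exponentially small. For kinds 0 and 2 we have $\theta^*\in\Theta_\ell$, so it is at most $\alpha$. For kind 1, change $\theta^*$ by giving both sequences of $a$ the law $(P_a+U)/2$. The result $\theta'$ lies in $\Theta_\ell$, and on $\{Y\le1\}$
\[
\frac{d\Prob_{\theta^*}}{d\Prob_{\theta'}}\le e^{nw(P_a,U)+C\sqrt n}.
\]
So the expectation is at most $e^{-n(\lambda-w(P_a,U))+C\sqrt n}$, which is exponentially small by regularity.

By \eqref{eq:low}, $\Ex_{\theta^*}[\phi_{\rm rej}+\phi_\ell;S]\ge2c_1/(3\sqrt n)$ for large $n$. Changing measure by \eqref{eq:lr} gives
\begin{equation}\label{eq:core}
\frac{2c_1}{3\sqrt n}\le e^{nE-\rho(\gamma-L)}\rej(\Omega|P)+e^{n\lambda+\gamma}\,\Ex_{\theta^0}[\phi_\ell;S].
\end{equation}
Under $\theta^0$ the output $\clH_\ell$ is an error, so $\Ex_{\theta^0}\phi_\ell\le e^{-n\lambda}$. Choose $\gamma=\log(c_1/(3\sqrt n))$. The last term of \eqref{eq:core} is then at most $c_1/(3\sqrt n)$, and (b) follows. For kinds 0 and 2, Lemmas~\ref{lem:kkt} and~\ref{lem:slab} make all these estimates uniform over $P\in\clK$.

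\emph{Part (c).}
By the last remark we may assume $m\ge3$. Write $U=R+t\xi$ and $V=R-t\xi$, where $t>0$ and $\xi$ lies on the Euclidean unit sphere of vectors with sum zero. This sphere has dimension $m-2=2\kappa$. Let $\mu$ be its surface measure, and let $P'$ list the sources other than $a$ and $b$. By Lemma~\ref{lem:kkt}, as $P$ ranges over $\clK$ the parameters $(R,\xi,\rho,P')$ range over a compact set $\clK'$, on which $t\ge c$.

The derivative of $w(R+t\xi,R-t\xi)$ in $t$ is $\langle\xi,\log(U/V)\rangle>0$. So the equation $\nu w=\lambda$ determines $t$ as a smooth function of $(R,\xi)$. By \eqref{eq:kkt}, $P$ is then a smooth function of $(R,\xi,\rho,P')$ on a neighborhood of $\clK'$. The two spaces have the same dimension, since $d+(d-1)+1=2d$. The Jacobian is bounded on $\clK'$, so it suffices to bound the measure of the exceptional set in $\clK'$.

Take $\gamma=(\kappa-\frac12)\log n-\beta$, with a constant $\beta>0$ to be chosen. Call a point of $\clK'$ \emph{bad} if
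\[
\rej(\Omega|P)<\frac{c_1}{3\sqrt n}e^{-nE+\rho(\gamma-L)}=\frac{c_1}{3}e^{-\rho(\beta+L)}r(n).
\]
At a bad point, \eqref{eq:core} gives
\begin{equation}\label{eq:bad}
\Ex_{\theta^0}[\phi_\ell;S]\ge\frac{c_1}{3}e^{\beta}n^{-\kappa}e^{-n\lambda}.
\end{equation}

Fix $(R,\rho,P')$ and write $S=S_\xi$. For kinds 0 and 2, the set $F$ covers all the sequences of $a$ and $b$. Hence $\theta^0$ does not depend on $\xi$. Fix a sequence $v$ of $a$. If $\Gamma\in S_\xi$, then $\|\Gamma_v-R-t\xi\|\le n^{-1/2}$, so $\xi$ is within $C/\sqrt n$ of the direction of $\Gamma_v-R$. For every $\Gamma$, the set of such $\xi$ therefore has $\mu$-measure at most $Cn^{-\kappa}$. Integrating \eqref{eq:bad} over the bad $\xi$ yields
\[
\mu\{\xi\text{ bad}\}\,\frac{c_1}{3}e^{\beta}n^{-\kappa}e^{-n\lambda}
\le Cn^{-\kappa}\,\Ex_{\theta^0}\phi_\ell\le Cn^{-\kappa}e^{-n\lambda}.
\]
Thus $\mu\{\xi\text{ bad}\}\le Ce^{-\beta}$, with $C$ independent of $\beta$. Integrate over $(R,\rho,P')$ and take $\beta$ large. Since $\rho$ is bounded on $\clK'$, this proves (c).

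\emph{The corollary.}
For each $P$, one pair with $E_{ab}=E^*$ attains $\max r_{ab}(n)$ for all large $n$. If it is of kind 1, or if $m=2$, parts (a) and (b) bound the ratio below. When $N=K=1$, all pairs are of kind 1. For a pair of kind 0 or 2, consider the $P\in\clK$ with $\rej(\Omega_n|P)/r_{ab}(n)\to0$. Each lies in the exceptional set of (c) for all large $n$. By Fatou's lemma they have measure at most $\varepsilon$, for every $\varepsilon>0$. Countably many compact sets cover $\Theta_\ell(\lambda)$, and the claim follows from (a). \qed

\subsection{Proof of Theorem~\ref{thm:glrt}}

We keep the notation of the previous proof. Let $k$ be a neighbor through $(a,b)$. Then $W_k(\theta^*)=\lambda$, and $W_\ell(\theta^*)<\lambda$ by regularity. If $j\ne\ell$ is not a neighbor through $(a,b)$, then $W_j(\theta^*)>\lambda$. Otherwise we would have $I_j(\lambda)\le E^*$, contrary to Lemma~\ref{lem:nb} and the uniqueness of the pair.

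For kinds 1 and 2 put $\theta^1=\theta^*$. For kind 0, obtain $\theta^1$ by slightly changing the law at one end of the edge in $\match_\ell\setminus\match_k$. This edge lies in every other neighbor through $(a,b)$. In all cases $\theta^1$ has full support and
\begin{equation}\label{eq:order}
W_\ell(\theta^1)<W_k(\theta^1)=\lambda<W_j(\theta^1)\qquad\text{for all }j\notin\{k,\ell\}.
\end{equation}

Let $\tau=\lambda+o(1)$. By \eqref{eq:order}, there is a fixed neighborhood $\mathcal U$ of $\theta^1$ on which, for large $n$, the test $\Psi_\tau$ outputs $\clH_\ell$ whenever $W_k(\Gamma)\ge\tau$. Let $\theta^2\in\Theta_k$ be obtained from $\theta^1$ by averaging the two laws on each edge of $\match_k$. Under $\theta^2$, condition on $(R_e)_{e\in\match_k}$ and on the types not covered by $\match_k$. With probability tending to one, these are within $n^{-1/3}$ of their values at $\theta^1$.

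There remain $Kd$ free counts. By the estimate \eqref{eq:h2}, applied to each edge, every value of them with $\Gamma\in\mathcal U$ has conditional probability at least $c\,n^{-Kd/2}e^{-nW_k(\Gamma)}$. Since $\log(U/V)$ is nonconstant, $W_k$ has a nonzero derivative at $\theta^1$ along some shift within an edge of $F$. Each of the at least $c\,n^{Kd-1}$ lines of this shift that pass close enough to $\theta^1$ therefore contains a point of $\mathcal U$ with $\tau\le W_k\le\tau+C/n$. So the error probability of $\Psi_\tau$ under $\theta^2$ is at least $c\,n^{Kd/2-1}e^{-n\tau}$.

This exceeds $e^{-n\lambda}$ at the threshold $\tau_n^-$ given by
\[
n\tau_n^-=n\lambda+(Kd/2-1)\log n-C_0,
\]
if $C_0$ is large. The error probability is nonincreasing in $\tau$, so $\tau_n>\tau_n^-$.

On $\{Y\le1\}$, Taylor's theorem gives $nW_k(\Gamma)\le n\lambda+X+C_1$. Here the edges of $\match_k$ outside $F$ contribute $O(1)$, because their ends have equal laws under $\theta^*$. On the same event, $W_\ell(\Gamma)<\tau_n^-$ for large $n$. Hence $\Psi_{\tau_n}$ rejects on $S$ if we take $\gamma=n(\tau_n^--\lambda)-C_1-1$. By \eqref{eq:lr} and \eqref{eq:low},
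\[
\rej(\Psi_{\tau_n}|P)\ge\frac{c_1}{\sqrt n}\,e^{-nE+\rho(\gamma-L)}
\ge c\,n^{\rho(Kd-1)/2-(1+\rho)/2}e^{-nE}.
\]
This is the first inequality. The second follows from Theorem~\ref{thm:main}(a). \qed

\subsection{Proof of Theorem~\ref{thm:third}}

Define $\theta^0$, $X$ and $Y$ as in the proof of Theorem~\ref{thm:main}, now with $(U,V)=(P_a,P_b)$ and so $\theta^*=P$. Then
\[
d\Prob_P/d\Prob_{\theta^0}=e^{n\lambda_c+X},\qquad nW_F(\Gamma)\ge n\lambda_c+X.
\]
Under $P$, the variable $X$ is a sum of $n$ i.i.d.\ bounded centered terms of variance $\sigma^2$. By the Berry--Esseen theorem,
\begin{equation}\label{eq:be}
\big|\Prob_P\{X\le\gamma\}-\Phi\big(\gamma/(\sigma\sqrt n)\big)\big|\le C/\sqrt n\qquad\text{for all }\gamma.
\end{equation}

For (a) we may assume $\alpha\le n^{-1/2}$. Choose $\gamma=\sigma\sqrt n\,\Phi^{-1}(\varepsilon)+C$, with $C$ so large that $\Prob_P\{X\le\gamma\}\ge\varepsilon+2/\sqrt n$. Since $\Ex_P\phi_\ell\ge1-\varepsilon-\alpha$,
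\[
\alpha\ge\Ex_{\theta^0}\phi_\ell\ge e^{-n\lambda_c-\gamma}\,\Ex_P[\phi_\ell;X\le\gamma]\ge e^{-n\lambda_c-\gamma}/\sqrt n .
\]

For (b), let $n\lambda=\log(1/\alpha)=T_n-\kappa\log n-C_2$. Every $k\ne\ell$ that is not a neighbor through $(a,b)$ has $W_k(P)>\lambda_c$. This follows from Lemma~\ref{lem:nb} and the uniqueness of the pair. By \eqref{eq:crude}, such a $k$ survives with exponentially small probability. The event $\|\Gamma-P\|>\eta$ also has exponentially small probability.

Off that event, \eqref{eq:pi} holds as before. For kind 1 we use that $\widehat U(R,P_a,\lambda_c)=P_a$, with $s=1$, and that $|\lambda-\lambda_c|\le(\sigma|\Phi^{-1}(\varepsilon)|+1)/\sqrt n$ for large $n$. By Lemma~\ref{lem:p}, survival of a neighbor through $(a,b)$ then implies
\[
e^{X-\gamma}\le(1+Y)^q,\qquad\gamma=\sigma\sqrt n\,\Phi^{-1}(\varepsilon)+C_3-C_2,
\]
where $C_3$ does not depend on $C_2$. By \eqref{eq:up} and \eqref{eq:be}, this event has probability at most
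\[
\Prob_P\{X\le\gamma\}+\sum_{j\ge0}e^{-j}\,\Ex_P\big[(1+Y)^q;\ \gamma+j\le X\le\gamma+j+1\big]
\le\Phi\Big(\frac{\gamma}{\sigma\sqrt n}\Big)+\frac C{\sqrt n}.
\]
For $C_2$ large this is at most $\varepsilon-1/\sqrt n$, which proves (b).

For (c), attach to each neighbor through $(a,b)$ the $p$-value whose weight is centered at the marked coordinates of $P$. Then repeat the argument with $\kappa=0$. \qed

\begin{thebibliography}{99}
\bibitem{unn} J. Unnikrishnan, ``Asymptotically optimal matching of multiple sequences to source distributions and training sequences,'' \emph{IEEE Trans. Inf. Theory}, vol.~61, 2015; arXiv:1412.2543.
\bibitem{gut} M. Gutman, ``Asymptotically optimal classification for multiple tests with empirically observed statistics,'' \emph{IEEE Trans. Inf. Theory}, vol.~35, 1989.
\bibitem{ztm} L. Zhou, V. Y. F. Tan, and M. Motani, ``Second-order asymptotically optimal statistical classification,'' \emph{Inf. Inference}, vol.~9, 2020; arXiv:1806.00739.
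\bibitem{zwwbh} L. Zhou, Q. Wang, J. Wang, L. Bai, and A. O. Hero, ``Large and small deviations for statistical sequence matching,'' \emph{IEEE Trans. Inf. Theory}, 2024; arXiv:2407.02816.
\bibitem{seq} L. Zhou, Q. Wang, Y. Wei, and J. Wang, ``Large deviations for sequential tests of statistical sequence matching,'' arXiv:2506.03976, 2025.
\bibitem{low} L. Zhou, ``Exponentially consistent low complexity tests for statistical sequence matching,'' arXiv:2608.10455, 2026.
\bibitem{hrk} K. V. Harsha, J. Ravi, and T. Koch, ``Second-order asymptotics of two-sample tests,'' arXiv:2601.09196, 2026.
\bibitem{ram} A. Ramdas, ``Log-optimal two-sample testing by betting,'' arXiv:2611.19062, 2026.
\bibitem{str} V. Strassen, ``Asymptotische Absch\"atzungen in Shannons Informationstheorie,'' in \emph{Trans. Third Prague Conf. Inf. Theory}, 1962.
\bibitem{cl} I. Csisz\'ar and G. Longo, ``On the error exponent for source coding and for testing simple statistical hypotheses,'' \emph{Studia Sci. Math. Hungar.}, vol.~6, 1971.
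\bibitem{kal} W. C. M. Kallenberg, \emph{Asymptotic Optimality of Likelihood Ratio Tests in Exponential Families}. Mathematical Centre Tracts 77, 1978.
\bibitem{hm} Y.-W. Huang and P. Moulin, ``Strong large deviations for composite hypothesis testing,'' in \emph{Proc. IEEE ISIT}, 2014.
\bibitem{bg} P. Boroumand and A. Guill\'en i F\`abregas, ``Universal Neyman--Pearson classification with a known hypothesis,'' arXiv:2206.11700, 2022.
\bibitem{wrb} L. Wasserman, A. Ramdas, and S. Balakrishnan, ``Universal inference,'' \emph{Proc. Natl. Acad. Sci. USA}, vol.~117, 2020.
\bibitem{fh} G. H. Freeman and J. H. Halton, ``Note on an exact treatment of contingency, goodness of fit and other problems of significance,'' \emph{Biometrika}, vol.~38, 1951.
\bibitem{ris} J. Rissanen, ``Universal coding, information, prediction, and estimation,'' \emph{IEEE Trans. Inf. Theory}, vol.~30, 1984.
\bibitem{ks} O. Kosut and L. Sankar, ``Asymptotics and non-asymptotics for universal fixed-to-variable source coding,'' \emph{IEEE Trans. Inf. Theory}, vol.~63, 2017.
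\bibitem{ct} T. M. Cover and J. A. Thomas, \emph{Elements of Information Theory}, 2nd ed. Wiley, 2006.
\bibitem{mur} K. G. Murty, ``An algorithm for ranking all the assignments in order of increasing cost,'' \emph{Oper. Res.}, vol.~16, 1968.
\end{thebibliography}
\end{document}
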